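# Quantum Lithography with One Squeezed Mode: Reaching λ/(2N) without N-Photon Sources

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum lithography writes features of size $\lambda/(2N)$ in an $N$-photon absorbing resist, using light entangled $N$ photons at a time. We show that, for every $N$, one mode of squeezed vacuum together with classical light is enough. Without heralding, this Gaussian light reproduces every 2D pattern that any quantum state can write, to any accuracy and over the whole substrate. The price is a low dose rate, which has a sharp threshold at large $N$. Gratings of pitch above $\sqrt{e/2}\,\lambda/(2N)\approx1.17\,\lambda/(2N)$ can be written with two beams at a dose per photon of $\exp[-O(N\log N)]$. For finer gratings, the best dose per photon of any Gaussian state is $\exp[-N^{2+o(1)}]$.

---

Diffraction prevents light of wavelength $\lambda$ from printing a grating of pitch below $\lambda/2$ in an ordinary resist. Boto *et al.* [1] showed that a resist absorbing $N$ photons at once records a pitch of $\lambda/(2N)$ when lit by the NOON state $(|N,0\rangle+|0,N\rangle)/\sqrt2$. Later work extended the method to general patterns [2,3] and found that the finer resolution costs absorption rate [4,5]. These schemes all start from a tailored multiphoton state. Ref. [1] had a ready source only for $N=2$, and for larger $N$ it proposed high-order or cascaded nonlinearities and photon–photon gates. The states can also be heralded with photon counters [6]. We shall show that none of these resources is needed.

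Classical light can produce such fringes if the absorber is spectrally selective [7], or if low visibility is acceptable [8]. We keep the unselective absorber of Ref. [1] and ask what can be done with Gaussian light, that is, with lasers, parametric downconversion and linear optics.

Agarwal *et al.* [9] found that an unseeded parametric amplifier only doubles the fringe density, however large $N$ is. Mixing downconverted light with a laser gives $N$-photon components of high NOON fidelity [10]. This does not determine the exposure, because the absorber weights $|j,N-j\rangle$ by the exponentially varying factor $\binom Nj^{1/2}$. The closest work to ours is that of Rosen *et al.* [11], who applied this mixture to lithography. They exhibited the exact NOON pattern for $N=3$ and measured narrowed fringes up to $N=4$. We know of no earlier unheralded Gaussian scheme that reaches a pitch of order $\lambda/N$ for all $N$, or that writes arbitrary patterns.

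Consider a monochromatic scalar field of wavenumber $k=2\pi/\lambda$ on a substrate with coordinates $\mathbf r=(x,x_\perp)$. Let $B_q$ denote the square-integrable functions with Fourier transform supported in the disc of radius $q$. We write $\int$ for $(k^2/4\pi)\int d^2r$ and $\|f\|^2=\int|f|^2$, so that $|f|\le\|f\|$ everywhere for $f\in B_k$. The field operator is $\hat e(\mathbf r)=\sum_j\gamma_j(\mathbf r)\hat a_j$, where the $\gamma_j$ are an orthonormal basis of $B_k$. It obeys $[\hat e(\mathbf r),\hat e^\dagger(\mathbf r)]=1$. The dose rate [1], the intensity, the dose per photon and the visibility at wavevector $\mathbf K$ are

$$\Delta=\frac{\langle\hat e^{\dagger N}\hat e^N\rangle}{N!},\qquad I=\langle\hat e^\dagger\hat e\rangle,\qquad Y=\frac{\int\Delta}{\int I},\qquad V=\frac{2\left|\int\Delta\,e^{-i\mathbf K\cdot\mathbf r}\right|}{\int\Delta}.$$

We take $N\ge2$, assume that $\int\Delta$ and $\int I$ are finite, and put $\mathbf K$ along $x$. Expanding in Fock states shows that the pattern of every quantum state has the form

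$$\Delta=\sum_j|f_j|^2,\qquad f_j\in B_{Nk}.\tag{1}$$

No state therefore writes a pitch below $\lambda/(2N)$. We set $K=2sNk$, so that the pitch is $\lambda/(2sN)$. For $s>1/2$ the second harmonic of $K$ is absent. Stepping the pattern by multiples of the pitch and scanning it along $x_\perp$ then prints exactly $1+V\cos(Kx+\text{const})$.

On a line, members of $B_q$ are entire functions of exponential type $q$. We use the following standard facts [12]. If $f$ has type $q$ and $|f|\le M$ on the real axis, then $|f(\zeta)|\le Me^{q|\mathrm{Im}\,\zeta|}$, and $|f'|\le qM$ on the real axis. The latter is Bernstein's inequality, which also holds in every $L^p$ norm with $p\ge1$. If $f$ is real, then $f'^2+q^2f^2\le q^2M^2$. Below, $c$ and $C$ are positive constants independent of $N$.

For classical light, $\Delta$ is an average of patterns proportional to $|\alpha|^{2N}$ with $\alpha\in B_k$. Integration by parts in $x$, followed by the Hölder and Bernstein inequalities, gives

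$$(2N-1)\int|\alpha|^{2N-2}(|\alpha|')^2\le-\mathrm{Re}\int\alpha''\alpha^*|\alpha|^{2N-2}\le k^2\int|\alpha|^{2N}.$$

By Cauchy–Schwarz, $\int|\Delta'|\le2Nk(2N-1)^{-1/2}\int\Delta$, and so $V\le2/(s\sqrt{2N-1})$. Classical gratings of fixed visibility thus have a pitch of at least $c\lambda/\sqrt N$, the familiar scaling [11].

At each point, a Gaussian state is described by its mean field $\alpha=\langle\hat e\rangle$, its pair amplitude $\beta=-\langle(\hat e-\alpha)^2\rangle$ and its noise $n=I-|\alpha|^2$. Here $\alpha\in B_k$ and $\beta\in B_{2k}$, and the uncertainty principle requires $|\beta|^2\le n(n+1)$. A squeezed vacuum with pair amplitude $\rho$ contains at most $\rho^2$ photons on average.

As in the photon statistics of squeezed light [13], Hermite polynomials appear. Define $H_j(\alpha,\beta)=\beta^{j/2}\mathrm{He}_j(\alpha/\sqrt\beta)$, whose generating function is $e^{\alpha t-\beta t^2/2}$. Expanding

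$$\langle e^{t^*\hat e^\dagger}e^{t\hat e}\rangle=|e^{\alpha t-\beta t^2/2}|^2e^{n|t|^2}$$

gives

$$\Delta=\sum_{j=0}^N\binom Nj n^j\,\frac{|H_{N-j}(\alpha,\beta)|^2}{(N-j)!}=\frac{\mathbb E\,|H_N(\alpha+\xi,\beta)|^2}{N!}.\tag{2}$$

In the second form, $\xi\in B_k$ is a circular Gaussian random field with the normally ordered covariance of $\hat e$. Its variance at each point is $n$.

We begin with the two-beam interferometer of Ref. [1]. Its input ports feed two standing waves, so we may write $\hat e=\hat a\cos\varphi+\hat b\sin\varphi$ with $\varphi=kx$. Put

$$s_0=\sqrt{2/e}\approx0.858.$$

Fix $1/2<s<s'<s_0$, and let $J=\lceil s'N\rceil$ and $S=J/N$. Squeeze $\hat a$ with pair amplitude $\rho=o(1/N)$. Squeeze $\hat b$ with pair amplitude $\rho/e$, and displace it by $S\sqrt{N\rho}$. Then

$$\alpha=S\sqrt{N\rho}\,\sin\varphi,\qquad\beta=\rho\,b,\qquad b=\cos^2\varphi+e^{-1}\sin^2\varphi,\qquad n\le\rho\beta.$$

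With $v=\alpha/\sqrt\beta$ and $h_j(v)=e^{-v^2/2}\mathrm{He}_j(v)^2/j!$, Eq. (2) reads

$$\Delta=\rho^N\exp\!\Big[N\Big(\log b+\frac{S^2\sin^2\varphi}{2b}\Big)\Big]\sum_j\binom Nj\Big(\frac n\beta\Big)^jh_{N-j}(v).\tag{3}$$

We need three classical estimates [14]. First, $h_j\le C$ for all real $v$. Second, $h_j\le Cj^{-1/2}$ for $|v|\le1.9\sqrt j$. Third, for bounded $v$,

$$h_N=\sqrt{2/(\pi N)}\,\big[\cos^2(\sqrt Nv-N\pi/2)+o(1)\big].$$

In our case $v^2<2N$ for large $N$. The terms of the sum with $1\le j\le N/4$ therefore total at most $CN^{-1/2}[(1+\rho)^N-1]$, and those with $j>N/4$ at most $C2^N\rho^{N/4}$. Both are $o(N^{-1/2})$.

The function $-2b\log b$ is concave, and equals $0$ at $b=1$ and $s_0^2$ at $b=1/e$. It is therefore at least $s_0^2\sin^2\varphi$, and the exponential in Eq. (3) is at most $\exp[-N(s_0^2-S^2)\sin^2\varphi/2]$. Setting $\varphi=\tau/\sqrt N$, we have $\sqrt Nv=J\varphi+o(1)$ for bounded $\tau$. Hence

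$$\Delta=\rho^N\sqrt{2/(\pi N)}\,\Big[e^{-(1-1/e-S^2/2)\tau^2}\cos^2(J\varphi-N\pi/2)+o(1)\Big],$$

and the bracket is bounded by $Ce^{-c\tau^2}$ over the period $|\varphi|\le\pi/2$. By dominated convergence and the Riemann–Lebesgue lemma, the visibility at $K=2Jk$ tends to one. The mean dose rate is at least $c\rho^N/N$. Exposing at the $J$ phase settings $\pi l/J$ gives the uniform grating $1\pm V\cos2J\varphi$.

To pass to finite beams, let $\eta=k/(N+2)$ and $\varphi=(k-\eta)x$. Multiply both modes by $g=(\eta/k)g_0(\eta\mathbf r/k)$, where $g_0\in B_k$ is fixed and real with $\|g_0\|^2=2$. This multiplies $\Delta$ by $g^{2N}$. The bandwidth of that factor is less than the harmonic spacing $2(k-\eta)$, so $V$ is unchanged, and $K=2J(k-\eta)\ge2sNk$ for large $N$. Also $\int g^{2N}\ge e^{-CN\log N}$. Choosing $\rho=N^{-2}$ gives our first result.

*For every $s<s_0$, two Gaussian beams write a grating of pitch at most $\lambda/(2sN)$, with $V\to1$ as $N\to\infty$ and $Y\ge e^{-CN\log N}$.*

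Full resolution and arbitrary patterns come from a different mechanism. A laser can cancel the $N$-photon correlations of weakly squeezed light by destructive interference [15]. We make this cancellation at every point of the substrate and then spoil it slightly.

Let $m=N-1$ and let $z$ be a zero of $\mathrm{He}_N$. Prepare squeezed vacuum with pair amplitude $\rho=\epsilon^4$, $0<\epsilon\le1$, in a single normalized mode $\gamma\in B_k$. Add the laser field $\alpha=\sqrt\rho\,(z\gamma+\epsilon\delta)$, where $\delta\in B_k$ is arbitrary. Then $\beta=\rho\gamma^2$ and $n\le\rho^2|\gamma|^2$, and

$$H_N(\alpha,\beta)=\rho^{N/2}\sum_{l=1}^N\binom Nl\mathrm{He}_{N-l}(z)\,\gamma^{N-l}(\epsilon\delta)^l.$$

The term $l=0$ has vanished, and the leading term is proportional to $\epsilon\gamma^m\delta$. Every other amplitude in Eq. (2), whether from $l\ge2$ or from $j\ge1$, carries at least $\epsilon^2$.

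All the coefficients are at most $N^{CN}$, because $|z|<2\sqrt N$. The norm of a product of functions in $B_k$ is at most the product of their norms. Hence

$$\int\left|\frac\Delta Z-|\gamma^m\delta|^2\right|\le N^{CN}\epsilon\,(1+\|\delta\|)^4(1+\epsilon\|\delta\|)^{2N},\tag{4}$$

where $Z=\rho^N\epsilon^2N^2\mathrm{He}_m(z)^2/N!$. We have used $Z\ge\rho^N\epsilon^2$, which follows from the Christoffel–Darboux identity $N\mathrm{He}_m(z)^2/m!=\sum_{j\le m}\mathrm{He}_j(z)^2/j!\ge1$.

The resist thus records $|\gamma^m\delta|^2$. A band-limited field $\delta$ can oscillate arbitrarily fast in a finite region, at the cost of very large sidelobes [16]. Here the factor $\gamma^m$ can remove those sidelobes. We now show that it can do so with no loss of bandwidth.

In one dimension, we use the contour-integral form of sampling with derivatives [17]. For an integer $L\ge1$, put

$$\omega(t)=\prod_{j=-L}^L(t-j),\qquad w(t)=\frac{\sin\pi t}{\omega(t)}.$$

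The window $w$ has type $\pi$ and is square integrable. Let $f$ be an entire function for which $|f(\zeta)|e^{-(m\pi-d)|\mathrm{Im}\,\zeta|}$ is bounded, for some $d>0$. Let $M$ be the supremum of this quantity over $|\mathrm{Re}\,\zeta|\ge L$. Define

$$P(t)=\frac1{2\pi i}\oint\frac{\omega(\zeta)^m-\omega(t)^m}{\zeta-t}\,\frac{f(\zeta)}{\sin^m\pi\zeta}\,d\zeta,\tag{5}$$

where the contour is a rectangle enclosing the integers $-L,\dots,L$ and no others. This is a polynomial of degree less than $D=m(2L+1)$. Since $1/w$ is analytic inside the rectangle,

$$P(t)w(t)^m=\chi f(t)-\frac{\sin^m\pi t}{2\pi i}\oint\frac{f(\zeta)\,d\zeta}{(\zeta-t)\sin^m\pi\zeta},$$

with $\chi=1$ for $t$ inside and $\chi=0$ for $t$ outside.

For real $t$, send the horizontal sides to infinity. Place the vertical sides at $\pm(L+\frac13)$ or at $\pm(L+\frac23)$, whichever pair is farther from $t$. On these sides $|\sin\pi\zeta|\ge e^{\pi|\mathrm{Im}\,\zeta|}/3$ and $|\zeta-t|\ge(1+\big||t|-L\big|)/11$. Therefore

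$$|P(t)w(t)^m-\chi f(t)|\le\frac{8\cdot3^mM}{d\,\big(1+\big||t|-L\big|\big)},\tag{6}$$

where $\chi=1$ whenever $|t|\le L$. In particular, for $f=e^{iqt}$ with $|q|<m\pi$, the product $Pw^m$ converges to $e^{iqt}$ pointwise and boundedly as $L\to\infty$. The window does not depend on $q$.

Now take any finite set of 2D amplitudes $f_j\in B_{Nk}$. Approximate their Fourier transforms by continuous functions supported in the open disc, mollify, and pass to Riemann sums. This approximates each $f_j$ in norm by a finite sum

$$g(\mathbf r)\sum_lc_{jl}\,e^{i\mathbf K_l\cdot\mathbf r}.$$

Here $g\in B_\eta$ is a Schwartz function, $\eta<k$, and $|\mathbf K_l|<Nk-\eta$.

A regular polygon with an even number of sides is a Minkowski sum of segments $[-\mathbf p_i,\mathbf p_i]$. Inscribe such a polygon in the disc of radius $k$. If it has enough sides, then every $\mathbf K_l$ can be written as

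$$\mathbf K_l=\mathbf K_l^0+\sum_iq_{li}\,\mathbf p_i/\pi,\qquad|\mathbf K_l^0|<k-\eta,\quad|q_{li}|<m\pi.$$

Let $t_i=\mathbf p_i\cdot\mathbf r/\pi$, and let $P_{li}$ be the polynomial (5) for $e^{iq_{li}t}$. Set

$$\gamma=\prod_iw(t_i),\qquad\delta_j=g\sum_lc_{jl}\,e^{i\mathbf K_l^0\cdot\mathbf r}\prod_iP_{li}(t_i).$$

The spectrum of $\gamma$ lies in the polygon, and $\gamma$ is square integrable because at least two directions occur. Multiplication by a polynomial does not enlarge a spectrum. So $\gamma$ and all the $\delta_j$ belong to $B_k$, and we may normalize $\gamma$ by rescaling the $\delta_j$. By Eq. (6) and dominated convergence, $\gamma^m\delta_j$ tends in norm to the finite sum above as $L\to\infty$.

Given any pattern of the form (1), truncate its sum and construct $\gamma$ and the $\delta_j$ in this way. Use the classical field $\delta=\sum_j\xi_j\delta_j$, where the $\xi_j$ are independent circular Gaussian variables of unit variance. The state remains Gaussian. Averaging Eq. (4) and letting $\epsilon\to0$ shows that $\Delta/Z\to\sum_j|\gamma^m\delta_j|^2$ in integral norm. All these patterns have bandwidth $2Nk$, so convergence in integral norm implies uniform convergence. This proves our main result.

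*For every $N\ge2$, the exposure pattern of any quantum state of light can be approximated arbitrarily well by a single exposure with one squeezed vacuum mode plus classical light. The approximation holds both uniformly and in integral norm over the whole plane. For a pattern $|f|^2$ with $f\in B_{Nk}$, the classical light can be one coherent beam.*

This includes gratings of every pitch above $\lambda/(2N)$ and the full factor of $N^2$ in element density. By Eq. (1), no source can write more.

It remains to find the cost in dose. Fix $1/2<s<1$ and $0<V_0<1$. Let $Y_N$ be the supremum of $Y$ over all Gaussian states, in any number of modes, and all mixtures or sequences of them, that have $V\ge V_0$ at some $K\ge2sNk$. *We claim that, for large $N$,*

$$\begin{aligned}Y_N&\ge e^{-CN\log N}&&(s<s_0),\\ e^{-CN^2\log N}\le Y_N&\le e^{-cN^2}&&(s>s_0).\end{aligned}\tag{7}$$

The first line is the two-beam result. For the lower bound in the second line, choose $k_1$ with $sk<k_1<k$, and put $t=k_1x/\pi$ and $q=\pi sNk/k_1$. Write $\mathrm{sinc}\,t=(\sin t)/t$ and take

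$$f=\cos(qt)\,\mathrm{sinc}^m(\eta t),\qquad0<\eta<\min(1,\pi-\pi sk/k_1).$$

Fix $L\ge6/\eta$. For large $N$ we may take $d=1$ and $M\le6^{-m}$ in Eq. (6). So $Pw^m$ differs from $f$ by at most $C2^{-m}$ in $L^2(dt)$.

Let $g=\mathrm{sinc}^D(t/D)$, which has type 1, and let $h=\mathrm{sinc}(x_\perp\sqrt{k^2-k_1^2})$. Set $\gamma\propto wh$ and $\delta\propto Pgh$, scaled so that $\|\gamma\|=1$ and $\gamma^m\delta=h^NgPw^m$. The function $g\,\mathrm{sinc}^m(\eta t)$ has type less than $q$. Hence $|h^Ngf|^2$ has $V=1$ at $K=2sNk$, and its integral is at least $c/N$.

Equation (5) on a fixed rectangle gives $|P|\le C^N(1+|t|)^{D-1}$. Since $|g|\le\min(1,D/|t|)^D$, we get $\|\delta\|\le N^{CN}$. Now take $\epsilon=N^{-C'N}$, with $C'$ large enough that the right side of Eq. (4) is $o(1/N)$. Then $V\to1$, and $\int I\le1$. Thus $Y\ge cZ/N\ge e^{-CN^2\log N}$.

The upper bound has three steps. We identify an envelope for $H_N$, show that the envelope cannot support fringes beyond $s_0$, and show that the dose falls far below the envelope only where the light is extremely weak.

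Let $\sigma$ be the semicircle distribution on $[-2,2]$. Define

$$U(u)=\tfrac12+\int_{-2}^2\log|u-t|\,d\sigma(t),\qquad\nu(a,b)=|b|^{1/2}e^{U(a/\sqrt b)}.$$

The function $\nu$ extends continuously to $b=0$ and satisfies $\nu(ga,g^2b)=|g|\,\nu(a,b)$. Off the segment, the gradient of $U$ is given by the Cauchy transform $(u-\sqrt{u^2-4})/2$. On the segment, $U=u^2/4$.

By the symmetry of $\sigma$, we have $U(u)\ge U(|u|)\ge0$. The function $A(u)=ue^{-U(u)}$ decreases for $u\ge2$, so its maximum over $u\ge0$ is $A(\sqrt2)=s_0$. Thus $\nu\le1$ implies $|a|\le s_0$ and $|b|\le1$.

Write $\nu=\nu(\alpha/\sqrt N,\beta)$ and $u=\alpha/\sqrt{N\beta}$. Uniformly in $\alpha$ and $\beta$,

$$\frac{|H_N|^2}{N!}\le e^{o(N)}\nu^{2N},\qquad\nu^{2N}\le e^{o(N)}\left[\frac{|H_N|^2}{N!}+|\beta|\frac{|H_{N-1}|^2}{(N-1)!}\right],\tag{8}$$

and the last term can be dropped when $|u|\ge3$.

To prove this, recall that the zeros of $\mathrm{He}_N(\sqrt Nu)$ lie in $[-2,2]$ and have limiting distribution $\sigma$ [14]. Hence $|H_N|^2/N!=e^{o(N)}\nu^{2N}$ uniformly at distance at least $\eta$ from the segment, for any small fixed $\eta$. If $u$ is closer, move it a distance $\eta$ away from the real axis. This increases $|\mathrm{He}_N|$ and changes $U$ by an amount that vanishes uniformly with $\eta$. By Hermite's equation $\mathrm{He}_N''(v)=v\,\mathrm{He}_N'(v)-N\mathrm{He}_N(v)$ and Gronwall's inequality, it changes $|\mathrm{He}_N|^2+|\mathrm{He}_N'|^2/N$ by a factor of at most $e^{10\eta N}$. That quantity is proportional to the bracket in Eq. (8). Letting $\eta\to0$ proves Eq. (8).

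The second step is a Bernstein-type inequality. Let $a$ and $b$ be entire functions of types $k$ and $2k$, bounded on the real axis, and write $\nu(\zeta)=\nu(a(\zeta),b(\zeta))$. For every $s'>s_0$ there is a $y>0$, independent of $a$ and $b$, such that

$$\nu(iy)\,\nu(-iy)\le e^{2s'ky}\sup_{x\in\mathbb R}\nu(x)^2.\tag{9}$$

Suppose not. Then there are $y_j\to0$ and pairs $(a_j,b_j)$ with $\sup\nu_j=1$, for which $G_j=\log\nu_j$ satisfies

$$G_j(iy_j)+G_j(-iy_j)>2s'ky_j.\tag{10}$$

Since $|a_j|\le s_0$ and $|b_j|\le1$ on the real axis, Montel's theorem gives a locally uniform subsequential limit $(a,b)$ of the same types. The limit has $G\le0$ on the real axis and, by Eq. (10), $G(0)=0$. Put $u=a/\sqrt b$ and $u_0=u(0)$.

If $b(0)=0$ or $u_0\notin[-2,2]$, then $\log\nu$ is smooth near $(a(0),b(0))$. If $u_0=\pm2$, then $U$ is Lipschitz and its gradient has a single limit at $u_0$. In both cases the left side of Eq. (10) is $2G_j(0)+o(y_j)\le o(y_j)$, which is a contradiction.

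We may therefore take $0\le u_0<2$, by choosing the sign of $\sqrt b$. Near this point,

$$U(u)=\tfrac14\mathrm{Re}\,u^2+|\mathrm{Im}\,\Phi(u)|,\qquad\Phi(u)=\tfrac12\int_0^u\sqrt{4-t^2}\,dt.$$

Expanding Eq. (10) to first order in $y_j$ and using $G_j(0)\le0$ gives

$$2s'k\le\sqrt{4-u_0^2}\;|u'(0)|.\tag{11}$$

For real $x$, we also have $0\ge G(x)+G(-x)=\sqrt{4-u_0^2}\,|x\,\mathrm{Im}\,u'(0)|+O(x^2)$. So $u'(0)$ is real.

If $u_0=0$, then $|b(0)|=1$ and $|u'(0)|=|a'(0)|\le s_0k$, contradicting Eq. (11). If $u_0>0$, rescale $(a,b)$ by a phase so that $a(0)=A(u_0)>0$. For real $x$ near zero, $G\le0$ gives

$$\mathrm{Re}\,a(x)\le A(|u(x)|),\qquad|u(x)|=u_0+u'(0)x+O(x^2),$$

with equality at $x=0$. On the real axis $\mathrm{Re}\,a$ is a real function of type $k$ bounded by $s_0$, so $\arcsin(\mathrm{Re}\,a/s_0)$ has Lipschitz constant $k$.

Let $x\to0$ from a side on which $A(|u(x)|)$ decreases. We obtain $\Lambda|u'(0)|\le k$, where $\Lambda$ is the modulus of the one-sided derivative of $\arcsin(A/s_0)$ at $u_0$. With $p=u_0^2/2-1\in(-1,1)$,

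$$\Lambda^2=\frac{A'^2}{s_0^2-A^2}=\frac{p^2}{2(e^p-1-p)}.$$

At $p=0$, where $A$ decreases on both sides, $\Lambda$ takes its limiting value 1. Consequently

$$(4-u_0^2)\,u'(0)^2\le4k^2\,\frac{(1-p)(e^p-1-p)}{p^2}.$$

The last fraction has derivative

$$-\sum_{j\ge1}\frac{j(j+1)}{(j+2)!}\,p^{j-1}=-\Big(\frac13+\frac p4+\frac{p^2}{10}+\cdots\Big).$$

This is negative on $[-1,1]$, because the coefficients decrease. The fraction is therefore at most its value $2/e=s_0^2$ at $p=-1$. This contradicts Eq. (11) and proves Eq. (9).

We need Eq. (9) in integrated form. Given $s>s_0$, choose $s'>s_0$ and $\eta>0$ with $s'k_1<sk$, where now $k_1=k+\eta$. Take $y$ from Eq. (9) for type $k_1$, and put $\theta=(sk-s'k_1)y/2$. Apply Eq. (9) to the pair $a(x+\zeta)g(\zeta)$, $b(x+\zeta)g(\zeta)^2$, with $g=\mathrm{sinc}\,\eta\zeta$. Since $|g(\pm iy)|\ge1$,

$$\nu(x+iy)\,\nu(x-iy)\le e^{2s'k_1y}\max_t\,[\nu(x+t)|g(t)|]^2.$$

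By Bernstein's inequality and the uniform continuity of $\nu$ on bounded sets, $\nu|g|$ stays above $e^{-\theta/2}$ times its maximum on an interval of some length $\ell>0$. This length is independent of $a$, $b$, $x$ and $N$. The $2N$th power of the maximum is thus at most $e^{\theta N}\ell^{-1}\int\nu(x+t)^{2N}g(t)^2dt$. Integrating over $x$ and $x_\perp$ gives

$$\int[\nu(x+iy)\,\nu(x-iy)]^N\le C\,e^{(2s'k_1y+\theta)N}\int\nu^{2N}.\tag{12}$$

For each sample of $\xi$ in Eq. (2), set $F=H_N(\alpha+\xi,\beta)$, $a=(\alpha+\xi)/\sqrt N$ and $b=\beta$. Shifting the $x$ contour by $-iy$ gives

$$\left|\int|F|^2e^{-iKx}\right|\le e^{-Ky}\int|F(x+iy)F(x-iy)|.$$

Combining this with Eqs. (8) and (12), we find for $K\ge2sNk$ that

$$\left|\int\Delta\,e^{-iKx}\right|\le e^{-3\theta N+o(N)}\int\mathbb E\,\nu^{2N}.\tag{13}$$

The third step compares $\mathbb E\,\nu^{2N}$ with $\Delta$ point by point. Let $\Delta_{N-1}$ be the dose (2) for order $N-1$. Termwise comparison, using $\binom N{j+1}\ge\binom{N-1}j$, shows that $\Delta\ge n\Delta_{N-1}$. The uncertainty relation gives $|\beta|/n\le1+1/|\beta|$. Where $|\beta|\ge e^{-\theta N}$, Eq. (8) therefore yields

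$$\mathbb E\,\nu^{2N}\le e^{o(N)}(\Delta+|\beta|\Delta_{N-1})\le e^{\theta N+o(N)}\Delta.$$

Physically, the noise that must accompany the pairs fills in the zeros of $H_N$.

Where $|\beta|<e^{-\theta N}$, the samples with $|u|\ge3$ contribute at most $e^{o(N)}\Delta$, by Eq. (8). The other samples have

$$\nu^{2N}\le C^N|\beta|^N\le2C^Ne^{-\theta N(N-2)}I,$$

because $|\beta|^2\le2n\le2I$ when $|\beta|<1$. Inserting these bounds in Eq. (13) shows that, for large $N$, every Gaussian state obeys

$$\left|\int\Delta\,e^{-iKx}\right|\le e^{-\theta N}\int\Delta+e^{-\theta N^2/2}\int I.$$

This inequality is preserved by mixtures and by successive exposures. If $V\ge V_0$, it gives $Y\le e^{-\theta N^2/2}/(V_0/2-e^{-\theta N})$, which completes the proof of Eq. (7).

These rates are small. We do not claim to match the throughput of an ideal NOON source, and the full-resolution scheme needs very precise control of the laser field. We also have no matching upper bound below the threshold, and a logarithmic gap remains in the exponent above it.

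The drop at $s_0$ is specific to Gaussian light. If the mode $\gamma$ holds the Fock state $|N-1\rangle$ and the laser field is $\epsilon\delta$, the binomial theorem gives $\Delta=N\epsilon^2|\gamma^m\delta|^2+O(\epsilon^4)$. The same windows then write every pattern, and the grating construction above gives $Y\ge e^{-CN\log N}$ for all $s<1$.

In conclusion, the full resolution of quantum lithography does not require a source of $N$ entangled photons. One squeezed mode can suppress $N$-photon absorption across the substrate, while a shaped classical beam selects where absorption occurs. For every $N$, this writes everything that any state of light can write. Two weakly squeezed beams already approach 86% of the NOON fringe density, and no Gaussian source can go further without its dose per photon falling to $\exp(-cN^2)$.
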